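# The Fundamental Adjunction of Higher Zariski Geometry via Vanishing Loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki, Barthel, Chedalavada, Schlank and Stevenson proved that the global sections functor on locally 2-ringed ∞-topoi has an adjoint, that this adjoint is carried by the Balmer spectrum, and that it is fully faithful on rigid 2-rings. We give a direct proof of these results. The universal property is checked on the Balmer spectrum itself, by considering the locus on which an object vanishes. Descent is obtained from the calculus of fractions in small stable ∞-categories. The argument uses neither Lurie's construction of spectra for geometries nor smashing localizations. It also shows exactly how much of rigidity is needed.

## 1. Introduction

### 1.1. Overview

Let $R$ be a commutative ring and $X$ a locally ringed space. A homomorphism $R\to\Gamma(X,\mathcal O_X)$ determines a unique morphism $X\to\operatorname{Spec}R$, for two reasons. The preimage of $D(r)$ has to be the locus on which $r$ is invertible, which fixes the map of spaces. The maps $R\to R[r^{-1}]$ are epimorphisms, which fixes the map of sheaves.

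The main theorem of [ABCSS] is the corresponding statement for *2-rings*, meaning small idempotent-complete stable ∞-categories with a biexact symmetric monoidal structure. Our purpose is to show that the same two reasons prove it, with all homotopy coherence included.

For a 2-ring $\mathcal K$, let $\operatorname{Spc}\mathcal K$ be the Balmer spectrum of its homotopy category, with basic open sets $U(a)=\{\mathcal P\mid a\in\mathcal P\}$. Let $\mathcal O_{\mathcal K}$ be the sheafification of Balmer's presheaf of idempotent-completed Verdier quotients
$$U\longmapsto \mathcal K\big/\textstyle\bigcap_{\mathcal P\in U}\mathcal P,$$
and put $\operatorname{Spec}\mathcal K=(\operatorname{Shv}(\operatorname{Spc}\mathcal K),\mathcal O_{\mathcal K})$. The ∞-category $\mathrm{RTop}^{\mathrm{loc}}_{\mathrm{2CAlg}}$ of locally 2-ringed topoi is described in Definition 3.3. The following three theorems are due to [ABCSS].

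**Theorem A.** *For every 2-ring $\mathcal K$, the pair $\operatorname{Spec}\mathcal K$ is a locally 2-ringed topos. For every locally 2-ringed topos $(\mathcal X,\mathcal O)$, taking global sections gives an equivalence*
$$\operatorname{Map}_{\mathrm{RTop}^{\mathrm{loc}}_{\mathrm{2CAlg}}}\big((\mathcal X,\mathcal O),\operatorname{Spec}\mathcal K\big)\xrightarrow{\ \sim\ }\operatorname{Map}_{\mathrm{2CAlg}}\big(\mathcal K,\Gamma(\mathcal X,\mathcal O)\big).$$
*Hence there is an adjunction*
$$\operatorname{Spec}\colon\mathrm{2CAlg}\rightleftarrows(\mathrm{RTop}^{\mathrm{loc}}_{\mathrm{2CAlg}})^{\mathrm{op}}:\Gamma .$$
*For $g\colon\mathcal K\to\mathcal L$, the geometric morphism underlying $\operatorname{Spec}g$ is induced by $\mathcal P\mapsto g^{-1}\mathcal P$.*

**Theorem B.** *Suppose that $\mathcal K$ is rigid, that is, all of its objects are dualizable. Then $\mathcal O_{\mathcal K}$ agrees with Balmer's presheaf on quasicompact open sets, and $\mathcal O_{\mathcal K}(U(a))\simeq\mathcal K/\langle a\rangle$. In particular $\mathcal K\simeq\Gamma(\operatorname{Spec}\mathcal K)$, and $\operatorname{Spec}$ is fully faithful on rigid 2-rings.*

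In [ABCSS], locality is phrased in terms of a geometry $\mathcal G_{\mathrm{Zar}}$ in the sense of [DAG]. The last theorem translates between the two languages. It is not used in proving the first two.

**Theorem C.** *$\mathcal G_{\mathrm{Zar}}$ is a geometry, and there is an equivalence $\operatorname{LTop}(\mathcal G_{\mathrm{Zar}})\simeq(\mathrm{RTop}^{\mathrm{loc}}_{\mathrm{2CAlg}})^{\mathrm{op}}$ compatible with global sections.*

By uniqueness of adjoints, our $\operatorname{Spec}$ is therefore the absolute spectrum of [ABCSS], and Theorem A includes its natural identification with the Balmer spectrum.

### 1.2. Vanishing loci

The original proof obtains the adjoint from Lurie's general theorems [DAG, Theorems 2.1.1 and 2.2.12]. It then identifies the resulting ∞-topos using the coherent frame of radical ideals of Kock and Pitsch [KP17], together with Stone and Hochster duality.

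We replace both stages by one equation. Write $Z(x)$ for the locus on which a section $x$ is zero. A morphism to $\operatorname{Spec}\mathcal K$ has an underlying geometric morphism $f$ and induces a map $\varphi$ from $\mathcal K$ to global sections. It is local exactly when
$$f^*U(a)=Z(\varphi a)\qquad\text{for all }a\in\mathcal K .$$
For each $\varphi$ this equation has a unique solution $f$. The space of compatible maps of sheaves is then a limit of contractible spaces, so no coherence data have to be constructed.

Vanishing loci already occur in [ABCSS, Appendix A], where they describe the morphisms produced by the adjunction. Here they are used to prove it. The unique solvability of the equation is an instance of Balmer's universal property [Bal05], in the frame-valued form of [KP17]. We include its short proof.

### 1.3. Descent by fractions

In [ABCSS], Theorem B is deduced from descent for $\operatorname{Ind}(\mathcal K)$ by passing to dualizable objects. That argument uses Miller's theorem that finite localizations are smashing, a computation of intersections of localizing ideals, and a theorem of Horev and Yanovski on adjoints. A variant using Mathew's descendable algebras is also indicated there.

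We stay with small categories and use a gluing statement for two orthogonal thick subcategories (Proposition 4.1). The statement is known. Balmer and Favi [BF07] glue morphisms and objects by fractions in the triangulated setting. Krause [Kra23] characterizes the pairs of thick subcategories which have Mayer–Vietoris sequences. Matsukawa [Mat25, §5] records the corresponding Cartesian square of ∞-categories, without proof, alongside its presentable version.

Our proof is closest to that of Balmer and Favi. It is short because a fraction representing a gluing isomorphism is itself a morphism in the ∞-category of gluing data, so we can take its cofiber.

The large-category methods of [ABCSS] also give descent for modules and a result on the telescope conjecture. We do not treat those further results.

### 1.4. Outline

Section 2 fixes the facts about quotients and primes that we use. Theorem A is proved in Section 3, Theorem B in Section 4, and Theorem C in Appendix A.

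### 1.5. Conventions and notation

We follow [HTT] and [HA]. Mapping spaces are written $\operatorname{Map}$ and mapping spectra $\operatorname{Hom}$. The ∞-category of 2-rings and exact symmetric monoidal functors is $\mathrm{2CAlg}$. *Ideal* means thick tensor ideal, and $\langle A\rangle$ is the ideal generated by $A$. *Topos* means ∞-topos, and $\mathrm{RTop}$ is the ∞-category of topoi, with morphisms pointing in the direction of $f_*$. We often use one letter for an object and its images in quotients.

## 2. Quotients and Primes of 2-Rings

Everything in this section is standard. Apart from general facts about ∞-categories and topoi, the two recollections below are the only results we take without proof.

### 2.1. Quotients

**Recollection 2.1.** The ∞-category $\mathrm{2CAlg}$ is presentable. The forgetful functor to $\mathrm{Cat}_\infty$ is conservative and preserves limits and filtered colimits. See [BGT13, §§3.1 and 4] and [HA, §§1.1.4, 3.2.2, 3.2.3].

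**Recollection 2.2.** Let $\mathcal C$ be a small idempotent-complete stable ∞-category and $\mathcal I$ a thick subcategory. We write $\mathcal C/\mathcal I$ for the idempotent completion of the Verdier quotient. The following facts come from [Ver96, Chapter II, §2] and [NS18, Theorems I.3.3 and I.3.6], combined with the universal property of idempotent completion.

(a) The functor $\mathcal C\to\mathcal C/\mathcal I$ has kernel $\mathcal I$. Its essential image is a full stable subcategory, and every object is a retract of one in the essential image.

(b) A morphism $x\to y$ in $\mathcal C/\mathcal I$ between objects of $\mathcal C$ is homotopic to a fraction $ts^{-1}$, where $s\colon z\to x$ and $t\colon z\to y$ lie in $\mathcal C$ and $\operatorname{cofib}s\in\mathcal I$. A morphism of $\mathcal C$ becomes zero exactly when it factors through an object of $\mathcal I$.

(c) For $x,y\in\mathcal C$ there is a fiber sequence, natural in $\mathcal I$,
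$$\operatorname*{colim}_{(i\to y)\in\mathcal I_{/y}}\operatorname{Hom}_{\mathcal C}(x,i)\longrightarrow\operatorname{Hom}_{\mathcal C}(x,y)\longrightarrow\operatorname{Hom}_{\mathcal C/\mathcal I}(x,y).$$
The indexing category is filtered.

(d) Exact functors from $\mathcal C/\mathcal I$ to an idempotent-complete stable ∞-category are the same as exact functors from $\mathcal C$ which kill $\mathcal I$. If $\mathcal I$ is an ideal of a 2-ring $\mathcal K$, then $\mathcal K\to\mathcal K/\mathcal I$ is a map of 2-rings. For any map of 2-rings $\varphi\colon\mathcal K\to\mathcal L$, the space $\operatorname{Map}_{\mathrm{2CAlg}_{\mathcal K/}}(\mathcal K/\mathcal I,\mathcal L)$ is contractible if $\varphi(\mathcal I)=0$ and empty otherwise.

By (d), the assignment $\mathcal I\mapsto\mathcal K/\mathcal I$ is a functor from ideals to $\mathrm{2CAlg}_{\mathcal K/}$, and it takes directed unions to colimits.

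The objects added by idempotent completion are handled by a familiar device from the work of Thomason and Neeman; compare [Tho97].

**Lemma 2.3.** *For every $x\in\mathcal C/\mathcal I$, the object $x\oplus\Sigma x$ is in the essential image of $\mathcal C$.*

*Proof.* Choose $x'$ such that $x\oplus x'$ is in the essential image. The endomorphism $0\oplus\mathrm{id}$ of this object has cofiber $x\oplus\Sigma x$. ∎

### 2.2. Primes

An ideal $\mathcal P\subsetneq\mathcal K$ is *prime* if $a\otimes b\in\mathcal P$ implies $a\in\mathcal P$ or $b\in\mathcal P$. The space $\operatorname{Spc}\mathcal K$ is the set of primes, with the sets $U(a)$ as a basis. They satisfy
$$U(0)=\operatorname{Spc}\mathcal K,\quad U(\mathbb 1)=\varnothing,\quad U(a\oplus b)=U(a)\cap U(b),\quad U(a\otimes b)=U(a)\cup U(b).$$

If $\mathcal J$ is an ideal, so is $\{x\mid x\otimes y\in\mathcal J\}$ for any $y$. Applying this in each variable gives
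$$x\in\langle A\rangle,\ \ y\in\langle B\rangle\quad\Longrightarrow\quad x\otimes y\in\langle a\otimes b\mid a\in A,\ b\in B\rangle.\tag{2.4}$$

**Lemma 2.5** ([Bal05, Lemma 2.2]). *We have $U(a)\subseteq\bigcup_\lambda U(b_\lambda)$ if and only if $\langle a\rangle$ contains a finite tensor product of the $b_\lambda$. Repeated factors and the empty product are allowed.*

*Proof.* Sufficiency follows from the definition of a prime. Suppose that the set $S$ of such products misses $\langle a\rangle$. By Zorn's lemma there is an ideal $\mathcal P$ which is maximal among those containing $a$ and missing $S$. It is proper, since $\mathbb 1\in S$.

If $x,y\notin\mathcal P$, choose $s\in S\cap\langle\mathcal P,x\rangle$ and $t\in S\cap\langle\mathcal P,y\rangle$. Then $s\otimes t\in S\cap\langle\mathcal P,x\otimes y\rangle$ by (2.4), so $x\otimes y\notin\mathcal P$. Thus $\mathcal P$ is a point of $U(a)$ lying in no $U(b_\lambda)$. ∎

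In particular each $U(a)$ is quasicompact. These sets are closed under finite unions, so they are all of the quasicompact open sets.

## 3. The Zariski Spectrum

In this section we define locality by means of vanishing loci, compute these loci on the Balmer spectrum, and prove Theorem A.

### 3.1. Locally 2-ringed topoi

**Recollection 3.1.** The subobjects of an object $W$ in a topos form a frame, whose operations we write as $\cap$ and $\bigcup$. Pullbacks and inverse image functors preserve finite intersections and all unions. Equality of subobjects can be tested on a *cover*, that is, a family $\{W_i\to W\}$ for which $\coprod W_i\to W$ is an effective epimorphism.

Let $T$ be a topological space. Every object of $\operatorname{Shv}(T)$ has a cover by open subsets of $T$. Restricting $f^*$ to open subsets identifies $\operatorname{Map}_{\mathrm{RTop}}(\mathcal X,\operatorname{Shv}(T))$ with the *set* of maps from opens of $T$ to subobjects of $\mathbf 1_{\mathcal X}$ which preserve finite intersections and all unions [HTT, Proposition 6.2.3.20].

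A *sheaf of 2-rings* on a topos $\mathcal X$ is a limit-preserving functor $\mathcal O\colon\mathcal X^{\mathrm{op}}\to\mathrm{2CAlg}$. For $\mathcal X=\operatorname{Shv}(T)$ this is the same as a sheaf on the open subsets of $T$ [SAG, §1.3.1]. We put $f_*\mathcal O=\mathcal O\circ f^*$ and $\Gamma(\mathcal X,\mathcal O)=\mathcal O(\mathbf 1_{\mathcal X})$.

**Construction 3.2.** Let $\mathcal O$ be a sheaf of 2-rings on $\mathcal X$. The functor $W\mapsto\mathcal O(W)^\simeq$ preserves limits, so it is represented by an object $E\in\mathcal X$. The zero section $\mathbf 1_{\mathcal X}\to E$ is a monomorphism, because the zero objects form a contractible component of each $\mathcal O(W)^\simeq$.

The *vanishing locus* $Z(x)\subseteq W$ of $x\in\mathcal O(W)$ is the pullback of the zero section along $x\colon W\to E$. Thus
$$V\to W\text{ factors through }Z(x)\quad\Longleftrightarrow\quad x|_V\simeq0 .$$
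It follows that $Z(x|_V)=V\times_WZ(x)$, and that
$$Z(0)=W,\quad Z(\Sigma x)=Z(x),\quad Z(x\oplus y)=Z(x)\cap Z(y),\quad Z(x)\subseteq Z(y)\ \text{ if }y\in\langle x\rangle .$$
In particular $Z(x\oplus\Sigma x)=Z(x)$.

**Definition 3.3.** The ∞-category $\mathrm{RTop}_{\mathrm{2CAlg}}$ of *2-ringed topoi* is the Grothendieck construction of the functor $\mathcal X\mapsto\operatorname{Shv}(\mathcal X;\mathrm{2CAlg})^{\mathrm{op}}$, $f\mapsto f_*$, on $\mathrm{RTop}$. A morphism $(\mathcal X,\mathcal O)\to(\mathcal Y,\mathcal O')$ thus consists of a geometric morphism $f$ and a map $f^\sharp\colon\mathcal O'\to f_*\mathcal O$.

(a) We call $(\mathcal X,\mathcal O)$ *locally 2-ringed* if, for all $W\in\mathcal X$ and $x,y\in\mathcal O(W)$,
$$Z(\mathbb 1)=\varnothing\qquad\text{and}\qquad Z(x\otimes y)=Z(x)\cup Z(y).$$

(b) We call $(f,f^\sharp)$ *local* if $f^*Z(x)=Z(f^\sharp x)$ for all $W\in\mathcal Y$ and $x\in\mathcal O'(W)$.

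These objects and morphisms form the subcategory $\mathrm{RTop}^{\mathrm{loc}}_{\mathrm{2CAlg}}$.

### 3.2. The structure sheaf

**Construction 3.4.** For an open set $U\subseteq\operatorname{Spc}\mathcal K$, put
$$\mathcal I(U)=\bigcap_{\mathcal P\in U}\mathcal P=\{a\mid U\subseteq U(a)\},\qquad\widetilde{\mathcal O}_{\mathcal K}(U)=\mathcal K/\mathcal I(U).$$
This is a presheaf of 2-rings under $\mathcal K$. Its sheafification $\mathcal O_{\mathcal K}$ exists because $\mathrm{2CAlg}$ is presentable. We regard objects of $\mathcal K$ as global sections through the map $\mathcal K\to\Gamma(\operatorname{Spec}\mathcal K)$.

**Lemma 3.5.** *Let $\mathcal K$ be a 2-ring.*

(a) *For $a\in\mathcal K$ we have $Z(a)=U(a)$.*

(b) *Given $W\in\operatorname{Shv}(\operatorname{Spc}\mathcal K)$ and $x\in\mathcal O_{\mathcal K}(W)$, there are a cover $\{U_i\to W\}$ by open sets and objects $a_i\in\mathcal K$ with $(x\oplus\Sigma x)|_{U_i}\simeq a_i|_{U_i}$.*

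(c) *$\operatorname{Spec}\mathcal K$ is locally 2-ringed.*

*Proof.* The stalk functor $F\mapsto\operatorname{colim}_{U\ni\mathcal P}F(U)$ on presheaves is left adjoint to the skyscraper functor. Skyscrapers are sheaves, so sheafification does not change stalks. Since $\bigcup_{U\ni\mathcal P}\mathcal I(U)=\mathcal P$, the stalk of $\mathcal O_{\mathcal K}$ at $\mathcal P$ is $\mathcal K/\mathcal P$. By Recollection 2.1 it is a filtered colimit of underlying ∞-categories. Hence two sections with equivalent germs at $\mathcal P$ are equivalent near $\mathcal P$.

(a) The section $a$ vanishes near $\mathcal P$ exactly when it is zero in $\mathcal K/\mathcal P$, that is, when $a\in\mathcal P$.

(b) We may assume that $W$ is an open set. By Lemma 2.3, each germ of $x\oplus\Sigma x$ is the germ of an object of $\mathcal K$.

(c) By (a), $Z(\mathbb 1)=\varnothing$. The second condition can be tested on a cover. By (b) we may assume that $W$ is open, that $x\oplus\Sigma x\simeq a|_W$, and that $y\oplus\Sigma y\simeq b|_W$. Then $(a\otimes b)|_W$ is a sum of four shifts of $x\otimes y$, so
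$$Z(x\otimes y)=W\cap U(a\otimes b)=W\cap\big(U(a)\cup U(b)\big)=Z(x)\cup Z(y).\qquad∎$$

### 3.3. The adjunction

*Proof of Theorem A.* The first assertion is Lemma 3.5(c). Let $(\mathcal X,\mathcal O)$ be locally 2-ringed, and consider the map
$$\Psi\colon\operatorname{Map}_{\mathrm{RTop}_{\mathrm{2CAlg}}}\big((\mathcal X,\mathcal O),\operatorname{Spec}\mathcal K\big)\to\operatorname{Map}_{\mathrm{RTop}}\big(\mathcal X,\operatorname{Shv}(\operatorname{Spc}\mathcal K)\big)\times\operatorname{Map}\big(\mathcal K,\Gamma(\mathcal X,\mathcal O)\big).$$
It sends $(f,f^\sharp)$ to $(f,\varphi)$, where $\varphi$ is the composite $\mathcal K\to\Gamma(\operatorname{Spec}\mathcal K)\to\Gamma(\mathcal X,\mathcal O)$. Call a pair $(f,\varphi)$ *compatible* if $f^*U(a)=Z(\varphi a)$ for all $a\in\mathcal K$.

*Step 1. A morphism is local if and only if its image under $\Psi$ is compatible.*

By Lemma 3.5(a), compatibility says that the equation $f^*Z(x)=Z(f^\sharp x)$ holds for the global sections $x$ coming from $\mathcal K$. This equation is inherited by restrictions of $x$, and it is unchanged on replacing $x$ by $x\oplus\Sigma x$. It can be tested on a cover, because $f^*$ preserves covers and pullbacks. By Lemma 3.5(b), it therefore holds for all sections once it holds for those coming from $\mathcal K$.

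*Step 2. The fiber of $\Psi$ over a compatible pair $(f,\varphi)$ is contractible.*

Use $\varphi$ to regard $f_*\mathcal O$ as a presheaf of 2-rings under $\mathcal K$. By the universal property of sheafification, the fiber is the space of maps $\widetilde{\mathcal O}_{\mathcal K}\to f_*\mathcal O$ of presheaves under $\mathcal K$. The end formula for natural transformations expresses it as a limit of the spaces
$$\operatorname{Map}_{\mathrm{2CAlg}_{\mathcal K/}}\big(\mathcal K/\mathcal I(U),\ \mathcal O(f^*V)\big),\qquad V\subseteq U .$$
For $a\in\mathcal I(U)$ we have $f^*V\subseteq f^*U(a)=Z(\varphi a)$, so $a$ becomes zero in $\mathcal O(f^*V)$. By Recollection 2.2(d) all these spaces are contractible, and hence so is their limit.

*Step 3. Each $\varphi$ is compatible with exactly one $f$.*

Uniqueness follows from Recollection 3.1, since the $U(a)$ form a basis. For existence, suppose first that $U(a)\subseteq\bigcup_\lambda U(b_\lambda)$. By Lemma 2.5, some product $b_{\lambda_1}\otimes\dots\otimes b_{\lambda_n}$ lies in $\langle a\rangle$. Since $(\mathcal X,\mathcal O)$ is locally 2-ringed,
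$$Z(\varphi a)\subseteq Z(\varphi b_{\lambda_1}\otimes\dots\otimes\varphi b_{\lambda_n})\subseteq\bigcup_\lambda Z(\varphi b_\lambda).$$
The rule $\bigcup_\lambda U(b_\lambda)\mapsto\bigcup_\lambda Z(\varphi b_\lambda)$ is therefore well defined on open sets, and it preserves unions. Both $U(-)$ and $Z(\varphi\,-)$ turn finite direct sums into intersections, so by distributivity the rule also preserves finite intersections. By Recollection 3.1 it defines the required $f$.

Steps 1 and 2 identify the space of local morphisms with the space of compatible pairs. By Step 3, the latter projects by an equivalence to $\operatorname{Map}(\mathcal K,\Gamma(\mathcal X,\mathcal O))$. This proves the universal property, and with it the adjunction.

Finally, let $g\colon\mathcal K\to\mathcal L$ be a map of 2-rings. The geometric morphism underlying $\operatorname{Spec}g$ is characterized by $f^*U(a)=Z(ga)=U(ga)$. The continuous map $\mathcal P\mapsto g^{-1}\mathcal P$ has this property. ∎

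**Remark 3.6.** On a topological space $T$, the locus $Z(x)$ is the set of points at which the germ of $x$ is zero. Definition 3.3 then asks that the zero ideal of each stalk be prime and that maps on stalks be conservative. The geometric morphism of Step 3 comes from a unique continuous map, namely $p\mapsto\{a\mid p\in Z(\varphi a)\}$. So Theorem A also holds for locally 2-ringed topological spaces.

## 4. Zariski Descent

We first glue along two orthogonal subcategories, with no tensor product present. We then recall why covers by two open sets suffice, and deduce Theorem B.

### 4.1. Gluing along orthogonal subcategories

**Proposition 4.1.** *Let $\mathcal C$ be a small idempotent-complete stable ∞-category. Let $\mathcal I,\mathcal J$ be thick subcategories with $\operatorname{Hom}(i,j)\simeq0\simeq\operatorname{Hom}(j,i)$ for all $i\in\mathcal I$ and $j\in\mathcal J$. Then the objects $i\oplus j$ form a thick subcategory $\mathcal N$, and the functor*
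$$\Phi\colon\mathcal C\longrightarrow\mathcal C/\mathcal I\times_{\mathcal C/\mathcal N}\mathcal C/\mathcal J$$
*is an equivalence.*

*Proof.* A fully faithful exact functor with idempotent-complete source has thick essential image. By orthogonality this applies to $\oplus\colon\mathcal I\times\mathcal J\to\mathcal C$. Hence $\mathcal N\simeq\mathcal I\times\mathcal J$ is thick.

*Full faithfulness.* Fix $x,y\in\mathcal C$. For a thick subcategory $\mathcal D$, let $F_{\mathcal D}$ be the fiber of $\operatorname{Hom}_{\mathcal C}(x,y)\to\operatorname{Hom}_{\mathcal C/\mathcal D}(x,y)$. We have $\mathcal N_{/y}\simeq\mathcal I_{/y}\times\mathcal J_{/y}$, and both factors are filtered. Recollection 2.2(c) therefore gives
$$F_{\mathcal N}\simeq\operatorname*{colim}_{i\to y,\ j\to y}\big(\operatorname{Hom}(x,i)\oplus\operatorname{Hom}(x,j)\big)\simeq F_{\mathcal I}\oplus F_{\mathcal J},$$
where the summands are included by the natural maps. So the square formed by $0,F_{\mathcal I},F_{\mathcal J},F_{\mathcal N}$ is Cartesian. The constant square on $\operatorname{Hom}_{\mathcal C}(x,y)$ is also Cartesian. Taking cofibers, we obtain
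$$\operatorname{Hom}_{\mathcal C}(x,y)\simeq\operatorname{Hom}_{\mathcal C/\mathcal I}(x,y)\times_{\operatorname{Hom}_{\mathcal C/\mathcal N}(x,y)}\operatorname{Hom}_{\mathcal C/\mathcal J}(x,y).$$

*Essential surjectivity.* The essential image of $\Phi$ is now known to be thick. Let $p=(x,y,\alpha)$ be an object of the pullback, where $\alpha\colon x\to y$ is an equivalence in $\mathcal C/\mathcal N$. It suffices to treat $p\oplus\Sigma p$, so by Lemma 2.3 we may assume that $x$ and $y$ are objects of $\mathcal C$.

Write $\alpha\simeq ts^{-1}$ with $s\colon z\to x$ and $t\colon z\to y$ in $\mathcal C$. Both maps are invertible in $\mathcal C/\mathcal N$, so
$$\operatorname{cofib}s\simeq i\oplus j,\qquad\operatorname{cofib}t\simeq i'\oplus j',\qquad i,i'\in\mathcal I,\quad j,j'\in\mathcal J .$$
A homotopy $\alpha s\simeq t$ makes $(s,t)$ into a morphism $\Phi(z)\to p$. Its cofiber has components $j\in\mathcal C/\mathcal I$ and $i'\in\mathcal C/\mathcal J$, glued along the unique equivalence between zero objects of $\mathcal C/\mathcal N$. This cofiber is therefore $\Phi(j\oplus i')$. So $p$ is an extension of two objects of the essential image, and it lies in the essential image. ∎

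### 4.2. Reduction to two open sets

The next lemma is standard; compare [SAG, §1.1.4]. We include a proof for completeness.

**Lemma 4.2.** *Let $T$ be a space whose quasicompact open sets form a basis $B$ closed under finite intersections. Let $F$ be a presheaf of 2-rings on $T$ such that $F(\varnothing)=0$ and*
$$F(U\cup V)\xrightarrow{\ \sim\ }F(U)\times_{F(U\cap V)}F(V)\qquad\text{for all }U,V\in B.$$
*Then the map from $F$ to its sheafification is an equivalence on $B$.*

*Proof.* For a downward closed subset $D\subseteq B$, put $F[D]=\lim_{V\in D}F(V)$. Such a $D$ is a subterminal presheaf on $B$, and $F[-]$ takes colimits of presheaves to limits. In particular it takes directed unions to limits, and $F[D\cup D']\simeq F[D]\times_{F[D\cap D']}F[D']$.

For $U$ open, put $B_U=\{V\in B\mid V\subseteq U\}$. We claim that $F[B_U]\to F[D]$ is an equivalence when $U$ is the union of the members of $D$. If $D=B_{V_1}\cup\dots\cup B_{V_n}$, this follows from the hypotheses by induction on $n$, using
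$$\Big(\bigcup_{k<n}B_{V_k}\Big)\cap B_{V_n}=\bigcup_{k<n}B_{V_k\cap V_n}.$$
A general $D$ is a directed union of subsets of this form. By quasicompactness, $B_U$ is the directed union of the corresponding sets $B_{V_1\cup\dots\cup V_n}$. The claim follows.

Let $G(U)=F[B_U]$ be the right Kan extension of $F|_B$. For a covering sieve $R$ of $U$, the claim gives $\lim_{W\in R}G(W)\simeq F[R\cap B]\simeq G(U)$. So $G$ is a sheaf.

Every sheaf $H$ is right Kan extended from $B$. Indeed, $B_U$ is closed under binary intersections, so it is cofinal in the covering sieve that it generates. Hence
$$\operatorname{Map}(G,H)\simeq\operatorname{Map}(F|_B,H|_B)\simeq\operatorname{Map}(F,H),$$
and $G$ is the sheafification of $F$. ∎

### 4.3. Sections of the structure sheaf

We prove Theorem B in a sharp form. Condition (i) below is the case of tensor ideals of the commutation condition studied in [Kra23], which goes back to Verdier.

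**Theorem 4.3.** *For a 2-ring $\mathcal K$, the following are equivalent.*

(i) *Every morphism $a\to b$ in $\mathcal K$ factors through an object of $\langle a\otimes b\rangle$.*

(ii) *For every $a\in\mathcal K$, the map $\mathcal K/\langle a\rangle\to\mathcal O_{\mathcal K}(U(a))$ is an equivalence.*

*When they hold, $\mathcal I(U(a))=\langle a\rangle$ for all $a$.*

*Proof.* Assume (i). Applied to identity morphisms, it gives $c\in\langle c\otimes c\rangle$ for all $c$. If $b\in\mathcal I(U(a))$, then $b^{\otimes 2^k}\in\langle a\rangle$ for some $k$ by Lemma 2.5, and so $b\in\langle a\rangle$. Thus $\mathcal I(U(a))=\langle a\rangle$ and $\widetilde{\mathcal O}_{\mathcal K}(U(a))=\mathcal K/\langle a\rangle$. In particular $\widetilde{\mathcal O}_{\mathcal K}(\varnothing)=0$. By Lemma 4.2, it remains to show that
$$\mathcal K/\langle a\otimes b\rangle\longrightarrow\mathcal K/\langle a\rangle\times_{\mathcal K/\langle a\oplus b\rangle}\mathcal K/\langle b\rangle$$
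is an equivalence for all $a,b\in\mathcal K$. This can be checked on underlying ∞-categories.

Put $\mathcal C=\mathcal K/\langle a\otimes b\rangle$, and let $\mathcal I$ and $\mathcal J$ be the ideals of $\mathcal C$ generated by $a$ and $b$. By Recollection 2.2(d), the quotients of $\mathcal C$ by $\mathcal I$, $\mathcal J$ and $\langle\mathcal I,\mathcal J\rangle$ are $\mathcal K/\langle a\rangle$, $\mathcal K/\langle b\rangle$ and $\mathcal K/\langle a\oplus b\rangle$. It suffices to show that $\mathcal I$ and $\mathcal J$ are orthogonal. Proposition 4.1 then applies, and its subcategory $\mathcal N$ is an ideal, hence equal to $\langle\mathcal I,\mathcal J\rangle$.

By symmetry and closure under shifts, we need only show that every morphism $x\to y$ in $\mathcal C$ with $x\in\mathcal I$ and $y\in\mathcal J$ is zero. By Lemma 2.3 we may assume that $x$ and $y$ are objects of $\mathcal K$. Write the morphism as $ts^{-1}$ with $t\colon z\to y$ in $\mathcal K$. Since $z\simeq x$ in $\mathcal C$, the object $z$ vanishes in $\mathcal K/\langle a\rangle$, so $z\in\langle a\rangle$. Likewise $y\in\langle b\rangle$. By (i) and (2.4), $t$ factors through an object of $\langle z\otimes y\rangle\subseteq\langle a\otimes b\rangle$. So $t$ is zero in $\mathcal C$, which proves (ii).

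Conversely, assume (ii). The sheaf condition for $U(a\otimes b)=U(a)\cup U(b)$ expresses $\operatorname{Hom}_{\mathcal K/\langle a\otimes b\rangle}(a,b)$ as a pullback of mapping spectra in each of which $a$ or $b$ is zero. Hence it vanishes, and (i) follows from Recollection 2.2(b). ∎

*Proof of Theorem B.* If $a$ is dualizable, the triangle identity shows that any $h\colon a\to b$ is the composite
$$a\xrightarrow{\ \mathrm{coev}\otimes1\ }a\otimes a^\vee\otimes a\xrightarrow{\ h\otimes1\otimes1\ }b\otimes a^\vee\otimes a\xrightarrow{\ 1\otimes\mathrm{ev}\ }b .$$
The third term lies in $\langle a\otimes b\rangle$, so a rigid $\mathcal K$ satisfies Theorem 4.3(i). This computes $\mathcal O_{\mathcal K}$ on the sets $U(a)$, which are all the quasicompact open sets.

Taking $a=0$ shows that the unit $\mathcal K\to\Gamma(\operatorname{Spec}\mathcal K)$ of the adjunction is an equivalence. Hence $\operatorname{Spec}$ is fully faithful on rigid 2-rings. ∎

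**Remark 4.4.** The displayed factorization is our only use of rigidity. That rigidity implies condition (i) is known from [Kra23, §4], where two proofs are given, one of them due to Vashaw.

The condition is strictly weaker than rigidity. For example, it holds for complexes over a field with homology of countable total dimension, since there every nonzero object generates the unit ideal.

## Appendix A. Comparison with $\mathcal G_{\mathrm{Zar}}$-Structures

We now check that Definition 3.3 gives the same ∞-category as the definition in [ABCSS]. Only definitions from [DAG] are involved.

By Recollection 2.1, the functors $\mathcal K\mapsto(\mathcal K^\simeq)^n$ and $\mathcal K\mapsto\operatorname{Fun}([1],\mathcal K)^\simeq$ preserve limits and filtered colimits. They are therefore corepresented by compact 2-rings. The second functor is conservative, so $\mathrm{2CAlg}$ is compactly generated. We write $A_n$ for the 2-ring corepresenting the first, and $t_1,\dots,t_n$ for its universal objects. If $R$ is compact and $a\in R$, then $R/\langle a\rangle$ is compact, being the pushout of $R\leftarrow A_1\to A_0$ along $t_1\mapsto a$ and $t_1\mapsto0$.

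**Recollection A.1** ([DAG, §§1.2 and 1.4]). A *geometry* is an essentially small idempotent-complete ∞-category $\mathcal G$ with finite limits, equipped with a wide subcategory of *admissible* morphisms and a topology generated by them. Admissible morphisms must be stable under base change and retracts, and $f$ must be admissible whenever $g$ and $gf$ are.

A *$\mathcal G$-structure* on a topos $\mathcal X$ is a left exact functor $\mathcal G\to\mathcal X$ which takes admissible covers to covers. A transformation of $\mathcal G$-structures is *local* if its naturality squares at admissible morphisms are Cartesian. The objects of $\operatorname{LTop}(\mathcal G)$ are topoi with a $\mathcal G$-structure. Its morphisms are inverse image functors $f^*$ together with local transformations $f^*\mathcal O'\to\mathcal O$.

**Definition A.2** ([ABCSS, §1.2]). Let $\mathcal G_{\mathrm{Zar}}$ be the opposite of the ∞-category of compact 2-rings. Its admissible morphisms are the opposites of the maps $R\to R/\langle a\rangle$. Its topology is generated by the finite families $\{R\to R/\langle a_i\rangle\}$ for which every object of $\bigcap_i\langle a_i\rangle$ is $\otimes$-nilpotent. We call these *basic covers*.

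By (2.4), such a family is a basic cover exactly when $\bigotimes_ia_i$ is nilpotent.

Declaring all quotients $R\to R/\mathcal I$ between compact 2-rings admissible, as in [ABCSS, §4.1], gives the same class. Indeed, $R/\mathcal I$ is then compact under $R$, and it is the filtered colimit of the $R/\langle a\rangle$ with $a\in\mathcal I$. It therefore maps under $R$ to one of them, which forces $\mathcal I=\langle a\rangle$.

*Proof of Theorem C.*

*The axioms.* Compact objects are closed under finite colimits and retracts. The conditions on admissible morphisms follow from Recollection 2.2(d):

- The identity is the quotient by $\langle0\rangle$. Also $(R/\langle a\rangle)/\langle x\rangle\simeq R/\langle a\oplus b\rangle$, where $b\in R$ lifts $x\oplus\Sigma x$.
- The pushout of $R\to R/\langle a\rangle$ along $\psi\colon R\to R'$ is $R'\to R'/\langle\psi a\rangle$.
- A map $R/\langle a\rangle\to R/\langle b\rangle$ under $R$ is the quotient by the image of $b$.
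- Let $g\colon R'\to R''$ be a retract of $R\to R/\langle a\rangle$, with retraction $r\colon R\to R'$. Then $g$ is an epimorphism which kills $ra$. If a map $\psi$ out of $R'$ kills $ra$, then $\psi r$ factors through $R/\langle a\rangle$, so $\psi$ factors through $g$. Hence $R''\simeq R'/\langle ra\rangle$.

Basic covers are stable under base change, by their description through $\bigotimes_ia_i$. They are stable under composition: if $z\in R$ dies in every member of a composite family, then some power of $z$ dies in every member of the first family, and so $z$ is nilpotent. They thus form a pretopology, and $\mathcal G_{\mathrm{Zar}}$ is a geometry.

*The dictionary.* Given a sheaf of 2-rings $\mathcal O$ on $\mathcal X$ and a compact $R$, let $\mathcal O[R]\in\mathcal X$ represent $W\mapsto\operatorname{Map}(R,\mathcal O(W))$. Let $u\colon R\to\mathcal O(\mathcal O[R])$ be the universal map.

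This construction identifies sheaves of 2-rings with left exact functors $\mathcal G_{\mathrm{Zar}}\to\mathcal X$. Indeed, by compact generation, both are space-valued functors on $\mathcal X^{\mathrm{op}}\times\mathcal G_{\mathrm{Zar}}$ which preserve limits in the first variable and finite limits in the second. The identification is natural with respect to direct images, and postcomposition with $f^*$ is left adjoint to postcomposition with $f_*$. So the two ∞-categories in the theorem agree, together with their global sections functors, before locality is imposed.

To compare the locality conditions, let $\psi\colon R\to\mathcal O(W)$ correspond to a map $W\to\mathcal O[R]$. Recollection 2.2(d) gives
$$W\times_{\mathcal O[R]}\mathcal O[R/\langle a\rangle]=Z(\psi a).\tag{A.3}$$
In particular $\mathcal O[R/\langle a\rangle]=Z(ua)$.

*Objects.* By (A.3), $\mathcal O$ is a $\mathcal G_{\mathrm{Zar}}$-structure exactly when $\bigcup_iZ(ua_i)=\mathcal O[R]$ for every basic cover. If Definition 3.3(a) holds, this union equals $Z\big(u(\bigotimes_ia_i)^{\otimes k}\big)$ for every $k\geq1$. For large $k$ this is $Z(0)=\mathcal O[R]$.

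Conversely, let $\mathcal O$ be a $\mathcal G_{\mathrm{Zar}}$-structure. Take $x_1,\dots,x_n\in\mathcal O(W)$ and put $V=Z(x_1\otimes\dots\otimes x_n)$. The $x_i$ define a map
$$R=A_n/\langle t_1\otimes\dots\otimes t_n\rangle\longrightarrow\mathcal O(V).$$
The family $\{R\to R/\langle t_i\rangle\}$ is a basic cover. Pulling it back to $V$ and using (A.3) gives $V=\bigcup_iZ(x_i)$. The cases $n=0$ and $n=2$ are Definition 3.3(a).

*Morphisms.* Consider $(f,f^\sharp)\colon(\mathcal X,\mathcal O)\to(\mathcal Y,\mathcal O')$. The associated map $f^*\mathcal O'[R]\to\mathcal O[R]$ classifies $f^\sharp\circ u$, where $u$ is now the universal map for $\mathcal O'$. By (A.3), the naturality square at $R\to R/\langle a\rangle$ is Cartesian exactly when
$$f^*Z(ua)=Z(f^\sharp ua).$$
This follows from Definition 3.3(b).

Conversely, every $x\in\mathcal O'(W)$ is the restriction of $ut_1$ along a map $W\to\mathcal O'[A_1]$. Pulling back the displayed equation for $(R,a)=(A_1,t_1)$ gives $f^*Z(x)=Z(f^\sharp x)$. ∎
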